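\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\mathsf{Cov}(\mathcal{K})}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\bC}{\mathbf{C}_0}
\newcommand{\KT}{\mathbf{K}_T}
\newcommand{\res}{\mathord{\restriction}}

\title{A Short Proof of Ulrich's Theorem on the Number of Atomic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Ulrich. Assume that weak diamond holds on every stationary subset of $\omega_1$, and that $\aleph_1$ meager sets cannot cover the reals. If a complete theory in a language of size $\aleph_1$ has atomic models, and their class is not club totally transcendental, then the theory has $2^{\aleph_1}$ atomic models of size $\aleph_1$. The proof makes no use of amalgamation. It rests on one Baire category lemma about types given by defining schemes.
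\end{abstract}

\section{Introduction}

A model is \emph{atomic} if it realizes only isolated types. It is \emph{constructible} if it can be well-ordered so that the type of each element over its predecessors is isolated. By work of Vaught \cite{vaught}, a countable complete theory with an atomic model has a constructible one. Knight \cite{knight} showed that this can fail in a language of size $\aleph_1$. Ulrich \cite{ulrich} proved that, under two set-theoretic hypotheses recalled below, every such failure produces the maximal number of atomic models.

\begin{theorem}[Ulrich]\label{submain}
Assume $\Phi^*$ and $\Cov\geq\aleph_2$. If a complete theory in a language of size $\aleph_1$ has an atomic model and no constructible model, then it has $2^{\aleph_1}$ nonisomorphic atomic models of size $\aleph_1$.
\end{theorem}

This follows from the main theorem of \cite{ulrich}, stated below as Theorem~\ref{main}. Our purpose is to give a simpler proof of that theorem. The idea is to replace the types that a model realizes over a countable set by the types that it \emph{defines} there, using schemes from a family of size at most $\aleph_1$ fixed in advance. An undefined type stays undefined in generic extensions and in unions of chains, so we are free to keep it undefined forever.

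Section~\ref{background} recalls the set theory, states the main theorem, and compares our argument with earlier ones. Section~\ref{many} contains the proof. In Section~\ref{constructible} we deduce Theorem~\ref{submain} and note two refinements. No result of \cite{ulrich} is used in the proofs.

\section{Background, and the Main Theorem}\label{background}

\subsection{Weak Diamond}

For stationary $S\subseteq\omega_1$, the principle $\Phi(S)$ of Devlin and Shelah \cite{ds} says: for each $F:2^{<\omega_1}\to 2$ there is $g:S\to 2$ such that, for all $x\in 2^{\omega_1}$, we have $F(x\res\delta)=g(\delta)$ for stationarily many $\delta\in S$. It implies $2^{\aleph_0}<2^{\aleph_1}$. We write $\Phi^*$ for the assertion that $\Phi(S)$ holds for every stationary $S$.

The principle $\Phi(S)$ applies equally to $F:H^{<\omega_1}\to 2$ and $x\in H^{\omega_1}$, for any set $H$ of size at most $2^{\aleph_0}$. To see this, code each value $x(\xi)$ by a block of $\omega$ bits. For the club many $\delta$ with $\omega\cdot\delta=\delta$, the first $\delta$ bits then code exactly $x\res\delta$.

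\subsection{Covering by Nowhere Dense Sets}

The cardinal $\Cov$ is the least number of nowhere dense sets needed to cover $2^\omega$. Every nonempty Polish space has either an isolated point or a dense $G_\delta$ copy of $\omega^\omega$. So $\Cov\geq\aleph_2$ gives the following:
\begin{equation}\label{baire}
\text{in a Polish space, $\aleph_1$ nowhere dense sets never cover a nonempty open set.}
\end{equation}
The two hypotheses $\Phi^*$ and $\Cov\geq\aleph_2$ are jointly consistent; see \cite[Theorem 2.4]{ulrich}.

\subsection{The Main Theorem}

The following definitions are from \cite{ulrich}. Let $T$ be a complete theory in a language $\cL$ of size $\aleph_1$, and suppose its class $\KT$ of atomic models is nonempty. We work in a monster model $\fC$ of $T$. Tuples are finite, and $\bar a\in A$ means $\bar a\in A^{<\omega}$.

A formula is \emph{complete} if it isolates a complete $\cL$-type. As $T$ has an atomic model, each consistent formula is implied by a complete one. Let $(\cL_\alpha:\alpha<\omega_1)$ be a continuous chain of countable languages with union $\cL$. Fix a club $\bC$ such that, for $\alpha\in\bC$, each consistent $\cL_\alpha$-formula is implied by a complete $\cL_\alpha$-formula.

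An \emph{atomic set} is a countable subset of $\fC$ all of whose tuples satisfy complete formulas. For $\alpha\in\bC$, it is \emph{$\alpha$-atomic} if these formulas can be taken from $\cL_\alpha$. Each atomic set is $\alpha$-atomic for all large $\alpha\in\bC$. An \emph{$\alpha$-base} is an $\alpha$-atomic set which is an elementary submodel of $\fC\res\cL_\alpha$. Let $S^{n,\beta}_{at}(A)$ be the set of types $\tp(\bar c/A)$ such that $|\bar c|=n$ and $A\bar c$ is $\beta$-atomic.

\begin{definition}
$\KT$ is \emph{totally transcendental at} $\alpha\in\bC$ if $S^{n,\beta}_{at}(A)$ is countable for all $\alpha$-bases $A$, all $n$ and all $\beta\in\bC$. It is \emph{club totally transcendental} if this holds for club many $\alpha$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.8]{ulrich}}]\label{main}
Assume $\Phi^*$ and $\Cov\geq\aleph_2$. If $\KT$ is not club totally transcendental, then $T$ has $2^{\aleph_1}$ nonisomorphic atomic models of size $\aleph_1$.
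\end{theorem}

The only earlier proof we know is Ulrich's. It first divides according to whether $\KT$ has amalgamation on a club. If it does, amalgamation is used to find a club of levels carrying perfect sets of types. Sets of types to be omitted, called promises, are then generated by iterating a relation with two clauses on closed sets of types, and three category lemmas show that the promises can be made and kept. Finally, amalgamation is shown to fail for sets equipped with promises, and weak diamond is applied to that failure.

Below there are no amalgamation problems and no division according to amalgamation. We work directly on the stationary set supplied by the hypothesis. The relation on closed sets and its three lemmas are replaced by composition of functions and Lemma~\ref{key}. The weak diamond coloring asks only whether one function belongs to one set.

Several ideas are borrowed. Making countably many promises, closed under $\aleph_1$ operations and preserved by Baire category, is Ulrich's idea. The tree of models, with its two cases and its use of weak diamond, follows the pattern of Shelah's argument \cite{shelah}; see \cite[Theorem 17.11]{baldwin} and \cite[Lemma 5.7]{ulrich}. Lemma~\ref{key} adapts the familiar argument, going back to Kleene and Post \cite{kp}, that a sufficiently generic real does not compute a given noncomputable set. For countable languages, types with a defining scheme over a finite set are used to distinguish atomic models by Baldwin, Laskowski and Shelah \cite{bls}.

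\section{Building Many Atomic Models}\label{many}

Throughout this section we assume the hypotheses of Theorem~\ref{main}. Let $S$ be the stationary set of $\alpha\in\bC$ at which $\KT$ is not totally transcendental.

\subsection{Setup}

For $\alpha\in\bC$, the isolated types of $T\res\cL_\alpha$ are dense, and each of them determines a complete $\cL$-type. So the $\alpha$-bases are exactly the countable atomic elementary submodels of $\fC\res\cL_\alpha$, and Vaught's theorems \cite{vaught} give the following.

\begin{fact}\label{bases}
Every $\alpha$-atomic set is contained in an $\alpha$-base. If $A,B$ are $\alpha$-bases and $\bar a\in A$, $\bar b\in B$ have the same type, then some automorphism of $\fC$ maps $A$ onto $B$ and $\bar a$ to $\bar b$.
\end{fact}

Let $\cI$ be the set of isolated types over $\emptyset$, in any finite number of variables. A \emph{template} is a countable set $Q\subseteq\cI$ whose members are written $r(\bar y,\bar z)$, where $\bar y$ has a fixed length and $\bar z$ has any length. For an atomic set $B$, put
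\[
S_Q(B)=\{\tp(\bar c/B): |\bar c|=|\bar y| \text{ and } \tp(\bar c\bar b)\in Q\text{ for all }\bar b\in B\}.
\]
For such $\bar c$, the set $B\bar c$ is atomic. By compactness, sending $\tp(\bar c/B)$ to the function $\bar b\mapsto\tp(\bar c\bar b)$ identifies $S_Q(B)$ with a closed subset of $Q^{B^{<\omega}}$, where $Q$ is discrete. Thus $S_Q(B)$ is Polish. Its basic open sets are
\[
[r(\bar y,\bar b)]=\{q\in S_Q(B): r(\bar y,\bar b)\subseteq q\}\qquad (r\in Q,\ \bar b\in B),
\]
and these still form a basis if $\bar b$ is required to extend a given tuple. Call $Q$ \emph{good over} $B$ if $[r(\bar y,\bar b)]\neq\emptyset$ whenever $r\in Q$, $\bar b\in B$ and $r(\bar y,\bar b)$ is consistent.

\begin{lemma}\label{templates}
\begin{enumerate}
\item For $\alpha\in\bC$, the template $Q_\alpha$ of all types $r(y,\bar z)$ isolated by $\cL_\alpha$-formulas is good over every $\alpha$-atomic set.
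\item For $\alpha\in S$, there is a template $P_\alpha$ such that, for every $\alpha$-base $B$, $P_\alpha$ is good over $B$ and $S_{P_\alpha}(B)$ is nonempty and has no isolated points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B$ be $\alpha$-atomic. If $r\in Q_\alpha$ and $r(y,\bar b)$ is consistent, then it is realized by some $c$ in an $\alpha$-base containing $B$, and $\tp(c/B)\in[r(y,\bar b)]$.

(2) Choose an $\alpha$-base $A$ and $n,\beta$ with $S^{n,\beta}_{at}(A)$ uncountable. This set has the form $S_Q(A)$, so it is Polish and has a nonempty subset $Y$ without isolated points. Put
\[
P_\alpha=\{\tp(\bar c\bar a):\tp(\bar c/A)\in Y,\ \bar a\in A\}.
\]
Any automorphism taking $A$ onto $B$ maps $Y$ into $S_{P_\alpha}(B)$, which is therefore nonempty. Suppose $r\in P_\alpha$, $\bar b\in B$ and $r(\bar y,\bar b)$ is consistent. For some $\bar a\in A$, the type $r(\bar y,\bar a)$ is contained in a member of $Y$, hence in infinitely many. As $\tp(\bar a)=\tp(\bar b)$, Fact~\ref{bases} carries these to infinitely many members of $[r(\bar y,\bar b)]$.
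\end{proof}

Fix the templates $Q_\alpha$ and $P_\alpha$, and let $\mathcal Q$ be the set of all of them.

\subsection{Traces}

Let $\cD$ be the set of maps $\cI\to\cI$ generated under composition by the identity and the maps below. Each of them fixes any type to which its description does not apply.
\begin{itemize}
\item[(a)] For $k,l<\omega$ and $\sigma:k\to l$, the map $\tp(b_0\ldots b_{l-1}\bar a)\mapsto\tp(b_{\sigma(0)}\ldots b_{\sigma(k-1)}\bar a)$, where $\bar a$ has any length.
\item[(b)] For $Q\in\mathcal Q$ and $r(\bar y,\bar z)\in Q$, one map $e_{Q,r}$ sending each $q(\bar z,\bar w)\in\cI$ to some $r'(\bar y,\bar z,\bar w)\in Q$ containing $r\cup q$, whenever there is such an $r'$.
\end{itemize}
Then $|\cD|\leq\aleph_1$. We think of the members of $\cD$ as defining schemes.

\begin{definition}
Let $B$ be an atomic set or an atomic model, and let $A\subseteq B$ be countable. A \emph{trace of $B$ on $A$} is a function $A^{<\omega}\to\cI$ of the form
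\[
\bar a\mapsto d(\tp(\bar b\bar a)),\qquad\text{where } d\in\cD \text{ and } \bar b\in B.
\]
The set of these is denoted $\Tr(A,B)$.
\end{definition}

By (a), we may replace $\bar b$ by any tuple containing its entries, at the cost of changing $d$. If $B$ is countable then $|\Tr(A,B)|\leq\aleph_1$. A trace of the union of a chain is a trace of some member of the chain.

Traces are also preserved by isomorphisms. Given $p:A^{<\omega}\to\cI$ and an injection $f$ defined on $A$, let $f(p)$ be the function $f(\bar a)\mapsto p(\bar a)$. If $f:M\cong N$, then $p\in\Tr(A,M)$ if and only if $f(p)\in\Tr(f[A],N)$.

\begin{lemma}\label{key}
Suppose $Q\in\mathcal Q$ is good over $B$, $A\subseteq B$, and $p:A^{<\omega}\to\cI$ is not in $\Tr(A,B)$. Then the set of $\tp(\bar c/B)\in S_Q(B)$ with $p\in\Tr(A,B\bar c)$ is a union of at most $\aleph_1$ nowhere dense sets.
\end{lemma}

\begin{proof}
The set in question is the union, over $d\in\cD$ and $\bar b\in B$, of the closed sets
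\[
Z=\{\tp(\bar c/B)\in S_Q(B): d(\tp(\bar c\bar b\bar a))=p(\bar a)\text{ for all }\bar a\in A\}.
\]
Suppose some such $Z$ has nonempty interior. After lengthening $\bar b$ and changing $d$ accordingly, we have $\emptyset\neq[r(\bar y,\bar b)]\subseteq Z$ for some $r\in Q$.

Let $\bar a\in A$. Since $[r(\bar y,\bar b)]\neq\emptyset$, some member of $Q$ contains $r\cup\tp(\bar b\bar a)$, so $r'=e_{Q,r}(\tp(\bar b\bar a))$ is such a member. By goodness, $r'(\bar y,\bar b,\bar a)$ extends to a type in $S_Q(B)$. That type lies in $[r(\bar y,\bar b)]\subseteq Z$, whence $d(r')=p(\bar a)$. We have shown that
\[
p(\bar a)=(d\circ e_{Q,r})(\tp(\bar b\bar a))\quad\text{for all }\bar a\in A.
\]
So $p\in\Tr(A,B)$, a contradiction.
\end{proof}

\subsection{Conditions}

\begin{definition}
A \emph{condition} is a pair $(B,\Gamma)$, where $B$ is an atomic set and $\Gamma$ is a countable set of functions $p:A_p^{<\omega}\to\cI$ with $A_p\subseteq B$ and $p\notin\Tr(A_p,B)$. A condition $(B',\Gamma')$ \emph{extends} $(B,\Gamma)$ if $B\subseteq B'$ and $\Gamma\subseteq\Gamma'$. We say $(B,\Gamma)$ \emph{seals} a set $A\subseteq B$ if $\Tr(A,B')=\Tr(A,B)$ for every extension $(B',\Gamma')$.
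\end{definition}

The union of a countable chain of conditions is a condition. If a condition seals $A$, then so do its extensions.

\begin{lemma}\label{extend}
Let $(B,\Gamma)$ be a condition.
\begin{enumerate}
\item If $B$ is $\alpha$-atomic, there is an extension $(B',\Gamma)$ in which $B'$ is an $\alpha$-base.
\item If $B$ is an $\alpha$-base with $\alpha\in S$, then $(B,\Gamma)$ does not seal $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\varphi(y,\bar b)$ be a consistent $\cL_\alpha$-formula over $B$. Since $\alpha\in\bC$, it is implied by some consistent $r(y,\bar b)$ with $r\in Q_\alpha$. By Lemma~\ref{templates}, the open set $[r(y,\bar b)]\subseteq S_{Q_\alpha}(B)$ is nonempty. By (\ref{baire}) and Lemma~\ref{key}, applied to each $p\in\Gamma$, it contains a type $\tp(c/B)$ such that $(Bc,\Gamma)$ is a condition. The set $Bc$ is again $\alpha$-atomic. Repeat this $\omega$ times, arranging that each consistent $\cL_\alpha$-formula in one variable over the union receives a solution. The union is an $\alpha$-base by the Tarski--Vaught test.

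(2) Points of $S_{P_\alpha}(B)$ are nowhere dense, and $|\Tr(B,B)|\leq\aleph_1$. So by (\ref{baire}) and Lemma~\ref{key} there is $\tp(\bar c/B)\in S_{P_\alpha}(B)$ such that $(B\bar c,\Gamma)$ is a condition and the function $\bar b\mapsto\tp(\bar c\bar b)$ is not in $\Tr(B,B)$. This function is in $\Tr(B,B\bar c)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Any two countable atomic models of $T$ are isomorphic, by back-and-forth. So it is enough to find $2^{\aleph_1}$ nonisomorphic atomic models of size at most $\aleph_1$.

We build conditions $u_s=(B_s,\Gamma_s)$ for $s\in 2^{<\omega_1}$, increasing along branches, with unions at limits. At a node $s$ of length $\xi$, we first choose two extensions of $u_s$, in a way specified below. Using Lemma~\ref{extend}(1), we then extend them to $u_{s0}$ and $u_{s1}$, so that each of $B_{s0}$, $B_{s1}$ is a $\beta$-base for some $\beta>\xi$.

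For $\eta\in 2^{\omega_1}$, let $M_\eta=\bigcup_\xi B_{\eta\res\xi}$. By the Tarski--Vaught test, $M_\eta$ is an atomic model of $T$. Moreover, $B_{\eta\res\delta}$ is a $\delta$-base for club many $\delta$, namely for the limits $\delta\in\bC$ closed under the function $\xi\mapsto\beta$ along $\eta$.

If $u_s$ does not seal a set $A\subseteq B_s$, we can \emph{split $s$ over $A$} as follows. Choose an extension $(B',\Gamma')$ of $u_s$ and a function $p_s\in\Tr(A,B')\setminus\Tr(A,B_s)$. Let $u_{s1}$ extend $(B',\Gamma')$, and let $u_{s0}$ extend the condition $(B_s,\Gamma_s\cup\{p_s\})$. Then for every $\eta$ with $\eta\res\xi=s$,
\begin{equation}\label{split}
p_s\in\Tr(A,M_\eta)\iff\eta(\xi)=1.
\end{equation}

\medskip
\noindent\textbf{Case A.} Some condition $(A,\Gamma)$ has no extension that seals $A$.

Start with $u_\emptyset=(A,\Gamma)$ and split every node over $A$. By (\ref{split}), the sets $\Tr(A,M_\eta)$ are pairwise distinct. So for $\eta\neq\tau$, no isomorphism $M_\eta\cong M_\tau$ fixes $A$ pointwise. There are at most $2^{\aleph_0}$ maps from $A$ into a model of size at most $\aleph_1$. Hence each isomorphism class contains $M_\eta$ for at most $2^{\aleph_0}$ values of $\eta$. Since $2^{\aleph_0}<2^{\aleph_1}$, there are $2^{\aleph_1}$ classes.

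\medskip
\noindent\textbf{Case B.} Every condition $(A,\Gamma)$ has an extension that seals $A$.

Start with $u_\emptyset=(\emptyset,\emptyset)$. Call a node $s$ of length $\delta$ \emph{active} if $\delta\in S$ and $B_s$ is a $\delta$-base. By Lemma~\ref{extend}(2), we can split each active $s$ over $B_s$. In doing so we arrange that $u_{s0}$ seals $B_s$, by applying the case hypothesis to $(B_s,\Gamma_s\cup\{p_s\})$. At other nodes we make no further demand.

Let $H$ be the set of triples $(j,k,h)$, where $j,k\in 2$ and $h$ is a countable partial function from $\bigcup_sB_s$ to itself. Then $|H|\leq 2^{\aleph_0}$. Given $x\in H^\delta$, write $x(\xi)=(s(\xi),t(\xi),h_\xi)$ and $h=\bigcup_{\xi<\delta}h_\xi$. Put $F(x)=1$ if $s$ is active, $h$ is a bijection from $B_s$ to $B_t$, and
\[
h(p_s)\in\Tr(B_t,B_{t0}).
\]
Otherwise put $F(x)=0$.

Partition $S$ into stationary sets $(S_i:i<\omega_1)$, and let $g_i$ witness $\Phi(S_i)$ for $F$. For $X\subseteq\omega_1$, define $\eta_X(\delta)=1-g_i(\delta)$ if $\delta\in S_i$ and $i\in X$, and $\eta_X(\delta)=0$ for all other $\delta$. We claim that the models $M_{\eta_X}$ are pairwise nonisomorphic.

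Suppose that $i\in X\setminus Y$ and $f:M_\eta\cong M_\tau$, where $\eta=\eta_X$ and $\tau=\eta_Y$. Define $x\in H^{\omega_1}$ by $x(\xi)=(\eta(\xi),\tau(\xi),f\res B_{\eta\res\xi})$. For club many limit $\delta$, the sets $B_{\eta\res\delta}$ and $B_{\tau\res\delta}$ are $\delta$-bases and $f$ maps the first onto the second. Choose such a $\delta\in S_i$ with $F(x\res\delta)=g_i(\delta)$, and put $s=\eta\res\delta$ and $t=\tau\res\delta$. Both nodes are active. Since $\tau(\delta)=0$ and $u_{t0}$ seals $B_t$, we have $\Tr(B_t,M_\tau)=\Tr(B_t,B_{t0})$. So by (\ref{split}),
\[
\eta(\delta)=1\iff p_s\in\Tr(B_s,M_\eta)\iff f(p_s)\in\Tr(B_t,B_{t0})\iff F(x\res\delta)=1.
\]
Thus $\eta(\delta)=g_i(\delta)$, contrary to the definition of $\eta_X$. \qed

\section{Constructible Models, and Two Refinements}\label{constructible}

Theorem~\ref{submain} follows from Theorem~\ref{main} and the next lemma. The lemma is part of \cite[Theorem 5.3]{ulrich}, and we include a proof for completeness.

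\begin{lemma}
If $\KT$ is club totally transcendental, then $T$ has a constructible model.
\end{lemma}

\begin{proof}
Let $C\subseteq\bC$ be a club witnessing the hypothesis, and let $A$ be an $\alpha$-base with $\alpha\in C$. We claim that the isolated types are dense in each $S^n(A)$. If not, some consistent formula over $A$ belongs to no isolated type. Below it we can build a binary tree of consistent formulas $\chi(\bar x,\bar a)$, with each $\chi$ complete and siblings contradictory, such that the tuples $\bar a$ exhaust $A$ along each branch. All these $\chi$ lie in one $\cL_\beta$ with $\beta\in\bC$. The branches then make $S^{n,\beta}_{at}(A)$ uncountable, a contradiction.

It follows that if $\tp(\bar c/A)$ is isolated, then each consistent formula in one variable over $A\bar c$ has a solution $c'$ with $\tp(\bar cc'/A)$ isolated. In that case $\tp(c'/A\bar c)$ is isolated and $A\bar cc'$ is atomic. Choose elements $c_0,c_1,\ldots$ in this way, along with $\alpha<\beta_0<\beta_1<\cdots$ in $C$ such that $Ac_0\ldots c_{k-1}$ is $\beta_k$-atomic. By bookkeeping, arrange that every consistent $\cL_{\beta_k}$-formula in one variable over $Ac_0\ldots c_{k-1}$ is eventually solved. The union is a $\beta$-base constructible over $A$, where $\beta=\sup_k\beta_k\in C$.

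The set $A$ is itself constructible, being countable and atomic. Iterating the above step $\omega_1$ times, with unions at limits, gives a constructible model.
\end{proof}

\begin{remark}\label{local}
In Theorem~\ref{main}, $\Phi^*$ can be weakened to $\Phi(S)$, for the single set $S$ of Section~\ref{many}. Indeed, if $\Phi(S)$ holds then $S$ can be partitioned into $\aleph_1$ stationary sets $S_i$ satisfying $\Phi(S_i)$ \cite{ds}, and the proof needs nothing more.
\end{remark}

\begin{remark}
The proof also applies when $\cL$ is countable, with $\cL_\alpha=\cL$ for all $\alpha$. If there are uncountably many atomic types over the countable atomic model, then $S=\omega_1$ and two templates suffice. So $\cD$ is countable, and the Baire category theorem takes the place of (\ref{baire}). Also $\Phi(\omega_1)$ follows from $2^{\aleph_0}<2^{\aleph_1}$ \cite{ds}. With Remark~\ref{local}, we recover Shelah's theorem \cite{shelah} that under $2^{\aleph_0}<2^{\aleph_1}$, an atomic class which is not $\omega$-stable has $2^{\aleph_1}$ models of size $\aleph_1$.
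\end{remark}

\end{document}
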